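\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbg}{\mathbb{G}}
\newcommand{\vare}{\varepsilon}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\step}[2]{\medskip\noindent\textbf{\textit{Step #1:}} \emph{#2}\par\smallskip}

\begin{document}

\title[A short proof of a joining classification]{A short proof of the
joining classification for horospherical subgroups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler and Mohammadi that classifies
the joinings of a maximal horospherical subgroup acting on two arithmetic
quotients. The proof rests on one estimate for the conjugation action on
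matrices. It uses no entropy, no quasi-regular maps and no root systems, and it
is the same over all global fields. Their theorem on orbit closures then follows
without linearization.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of the results}

Fix a global field $K$, a finite set $S$ of places of $K$, and a connected,
simply connected, absolutely almost simple $K$-group $\bbg$. Write
$K_S=\prod_{\omega\in S}K_\omega$, $G_\omega=\bbg(K_\omega)$ and
$G=\prod_{\omega\in S}G_\omega$. For $i=1,2$ let $\bbg_i$ be a $K$-group that is
identified with $\bbg$ over $K_\omega$ for each $\omega\in S$, let $\Gamma_i$ be
a lattice in $G$ commensurable with $\bbg_i(\OS)$, and let $m_i$ be the Haar
probability measure on $X_i=G/\Gamma_i$. Put
\[
H=G\times G,\qquad \Gamma=\Gamma_1\times\Gamma_2,\qquad
X=H/\Gamma=X_1\times X_2,\qquad m=m_1\times m_2 .
\]
The graph of an automorphism $\tau$ of $G$ is denoted by ${}^\tau\Delta(G)$, and
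the diagonal by $\Delta(G)$. We call $\tau$ \emph{algebraic} if it is a product
of $K_\omega$-automorphisms $\tau_\omega$ of $\bbg$.

Choose $\nu\in S$ and a minimal parabolic $K_\nu$-subgroup $\mathbb P$ of
$\bbg$. Let $U$ be the group of $K_\nu$-points of its unipotent radical, and let
$Z$ be the centre of $U$. By a \emph{joining} we mean a $\Delta(U)$-invariant
probability measure on $X$ with marginals $m_1$ and $m_2$.

\begin{thm}[Einsiedler--Mohammadi]\label{joining}
An ergodic joining $\mu$ satisfies one of the following.
\begin{itemize}
\item[(i)] $\mu=m$.
\item[(ii)] $\mu$ is the invariant probability measure on a closed orbit of
${}^\tau\Delta(G)$, where $\tau$ is algebraic and $\tau_\nu$ is conjugation by
an element of $Z$.
\end{itemize}
In case {\rm(ii)}, for every point $(g_1,g_2)\Gamma$ of the support of $\mu$,
the orbit has the form $(g_1,g_2)F_0\Gamma$. Here $F_0={}^{\tau_0}\Delta(G)$ is
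the group of $K_S$-points of the graph of a $K$-isomorphism $\bbg_1\to\bbg_2$,
and $\tau_{0,\nu}$ is conjugation by an element of $G_\nu$. If $S=\{\nu\}$ or
$\bbg_1=\bbg_2=\bbg$, then all components of $\tau$ and $\tau_0$ are inner
automorphisms of the algebraic group $\bbg$.

If some $G_\omega$ is profinite, the orbits above are to be taken under open
subgroups of finite index in ${}^\tau\Delta(G)$ and $F_0$.
\end{thm}

This is \cite[Theorem 1.1]{EM}, and for $S=\{\nu\}$ it contains that statement
literally. For larger $S$ we have made two points precise: the sense in which
$\tau$ is inner at the places other than $\nu$, and the effect of a profinite
factor. The examples in the appendix show that the theorem is false without
these qualifications.

The case of horocycle flows is due to Ratner \cite{R83}, and in characteristic
zero the theorem follows from the classification of measures invariant under
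unipotent groups \cite{R91,R95,MT}. The proof in \cite{EM} adapts the method of
Margulis and Tomanov \cite{MT}. It applies their construction of quasi-regular
maps three times, uses a volume count to produce displacements along the highest
root, and relies on their entropy theorem. The later work of Mohammadi and
Salehi Golsefidy \cite{MS} treats general ambient groups. It assumes invariance
under a torus, and it also uses quasi-regular maps and entropy. The shorter
arguments of \cite{E,EG} start from a measure that is already invariant under a
semisimple group, in zero or large characteristic.

The second main result of \cite{EM} is deduced there from the first by
linearization and quantitative non-divergence. We need neither.

\begin{thm}[Einsiedler--Mohammadi]\label{orbitclosure}
Suppose that no $G_\omega$ is compact. Then a $\Delta(G)$-orbit in $X$ that is
not dense is closed.
\end{thm}

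The hypothesis on compact factors is necessary; see again the appendix.

\subsection{The method}
Define the \emph{defect} of $h=(h_1,h_2)\in H$ to be $\delta(h)=h_2h_1^{-1}$.
If we move the points $hx$ and $x$ by two different elements $u,u'\in U$, the
defect of their displacement becomes $u\delta(h)u^{-1}$, whatever $u'$ is. So we
may choose $u'$ to keep the first coordinates close, and we only have to follow
one matrix-valued polynomial in $u$. If this polynomial became large, mixing
would force $\mu=m$. This gives the basic estimate, Proposition~\ref{basic}.
Continuity of translations in $L^1(X_1)$ then lets us prescribe $h_1$ freely.
The estimate yields, in turn, invariance under a Levi subgroup, invariance under
the opposite horospherical subgroup, and concentration on one orbit.

Several of the ideas are borrowed. Polynomial divergence towards the centralizer
and the matching of two orbits by a time change are due to Ratner
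\cite{R82,R83}; see also \cite{Wi}. So is the plan of treating the diagonal
group first and reaching the opposite horospherical group by renormalization.
That plan is carried out without entropy for real hyperbolic manifolds in
\cite{R82,FS,MO}, where one works with maps or finite-valued maps
$X_1\to X_2$. Our use of generic points, and Step~3 in
Section~\ref{secjoining}, follow the exposition in \cite{E}. The computation in
Step~1 is the one in Margulis' proof of the Mautner phenomenon \cite{MarICM},
and it also appears in \cite{EM}. From \cite{EM} we take the use of mixing to
detect $m$ and the final appeal to Borel density and strong approximation. What
we add is the formulation in terms of the defect, together with
Lemmas~\ref{limits}--\ref{matching}, Lemma~\ref{supply} and the closure argument
in Step~1. These let Ratner's plan run in every rank and characteristic, with no
need to show that the fibres of $\mu$ are finite.

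\section{Preliminaries and notation}

If $U$ is trivial, ergodic measures are point masses and there is no ergodic
joining. We therefore assume $U\ne\{e\}$. An element $g\in G$ that acts on $X$
or multiplies an element of $H$ stands for $(g,g)$. Thus
\[
\delta(ghg')=g\,\delta(h)\,g^{-1}\qquad(g,g'\in G,\ h\in H).
\]

\subsection{The group $G_\nu$}
Let $k=K_\nu$. Choose a $k$-cocharacter $\lambda$ defining $\mathbb P$ and a
$k$-embedding $\bbg\subset\SL_N$ in which $\lambda$ is diagonal. Let
$a=\lambda(t)$, where $t\in k$ and $|t|>1$. Equip $V=\operatorname{Mat}_N(k)$
with the maximum norm $\|\cdot\|$. Then $V=V^-\oplus V^0\oplus V^+$, where the
three coordinate subspaces are respectively contracted, fixed and expanded by
$\xi\mapsto a\xi a^{-1}$. We have $U=G_\nu\cap(e+V^+)$, and we put
\[
M=G_\nu\cap V^0,\qquad U^-=G_\nu\cap(e+V^-),\qquad P^-=U^-M .
\]
We write $\theta$ for Haar measure on $U$ and $|\cdot|$ for Haar measure on
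$G_\nu$; both are bi-invariant. The following facts are standard; see
\cite[\S\S20--21]{B} and \cite[Ch.~I, \S\S1.3, 1.5, 2.3, 2.5]{Mar}.
\begin{itemize}
\item[(G1)] As $k$-varieties, $U$ and $U^-$ are affine spaces, so bounded
polynomial maps on them are constant. Proper Zariski closed subsets of $U$ and
of $G_\nu$ have Haar measure zero.
\item[(G2)] Multiplication maps $U^-\times M\times U$ homeomorphically onto the
Zariski open set $P^-U$. On this set $|\cdot|$ is the product of a left Haar
measure of $P^-$ with $\theta$.
\item[(G3)] $U$ and $U^-$ generate $G_\nu$. Every proper normal subgroup of
$G_\nu$ lies in the centre, which is finite.
\end{itemize}
We note one consequence.
\begin{itemize}
\item[(G4)] If $d\in G_\nu$ and $gdg^{-1}$ commutes with $U$ for a set of
$g\in G_\nu$ of positive measure, then $d$ is central.
\end{itemize}
Indeed, the condition on $g$ is Zariski closed, so it holds for all $g$, and the
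conjugates of $U$ generate $G_\nu$.

Let $B=\{u\in U:\|u-e\|\le1\}$ and $B_j=a^jBa^{-j}$ for $j\ge0$. We take $|t|$
so large that $BB\subset B_1$. The sets $B_j$ increase, and every compact subset
of $U$ lies in one of them.

\subsection{Arithmetic groups}
The next three facts enter the proof of Theorem~\ref{joining} only in its last
step.
\begin{itemize}
\item[(A1)] (Borel density, \cite{Wa}, \cite[Ch.~II, \S4]{Mar}.) A closed
subgroup $J$ of $G_\nu$ is Zariski dense in $\bbg$ if $G_\nu/J$ carries an
invariant probability measure.
\item[(A2)] (\cite[Ch.~I, \S\S0.11, 3.1]{Mar}.) A $k$-isomorphism
$\bbg_1\to\bbg_2$ that maps a Zariski dense subset of $\bbg_1(K)$ into
$\bbg_2(K)$ is defined over $K$. It then maps $\bbg_1(\OS)$ to a group
commensurable with $\bbg_2(\OS)$.
\item[(A3)] (Strong approximation, \cite{Pr}, \cite[Ch.~II, \S6]{Mar}.) If
$\Lambda\subset G$ is commensurable with $\bbg_i(\OS)$, then
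$\overline{G_\nu\Lambda}$ is an open subgroup of finite index in $G$.
\end{itemize}
If no $G_\omega$ is profinite, the subgroup in (A3) is $G$ itself, because each
factor is then connected or has the simplicity property in (G3).

\subsection{Generic points and mixing}\label{generic}
The $B_j$ form an increasing F\o lner sequence for which
$\theta(B_j^{-1}B_j)/\theta(B_j)$ is constant. Hence the pointwise ergodic
theorem holds for averages over $B_j$ \cite{Te}. (For non-archimedean $k$ the
$B_j$ are subgroups, and this is the martingale theorem.)

Let $\mu$ be an ergodic joining. Call $x$ \emph{generic} if for every
$f\in C_c(X)$ the average of $f(ux)$ over $u\in B_j$ tends to $\int f\,d\mu$.
For the joining under discussion we always fix a compact set $\Omega_0$ of
generic points with $\mu(\Omega_0)>0.9$. For almost every $x$ there is a $j_0$
such that
\begin{equation}\label{return}
\theta\{u\in B_j: ux\in\Omega_0\}\ge0.9\,\theta(B_j)
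\qquad\text{for all }j\ge j_0 .
\end{equation}

\begin{lem}\label{normalizer}
Let $h=(\ell,z\ell)$ with $\ell\in M$ and $z\in Z$. If
$h\Omega_0\cap\Omega_0\ne\emptyset$, then $h\mu=\mu$.
\end{lem}

\begin{proof}
We have $hu=(\ell u\ell^{-1})h$ for $u\in U$, so $h\mu$ is $U$-invariant. Choose
$s$ with $\ell B\ell^{-1}\subset B_s$. Then $\ell B_j\ell^{-1}$ is a subset of
$B_{j+s}$ whose relative measure $\kappa>0$ does not depend on $j$. Let $x$ and
$hx$ be generic, and let $0\le f\in C_c(X)$. The average of $f(hux)$ over $B_j$
is at most $\kappa^{-1}$ times the average of $f(uhx)$ over $B_{j+s}$. In the
limit $h\mu\le\kappa^{-1}\mu$, and ergodicity gives $h\mu=\mu$.
\end{proof}

The Howe--Moore theorem \cite{HM} says that every ergodic probability preserving
action of $G_\nu$ is mixing. Suppose that $G_\nu$ is ergodic on $X_2$, as it
must be if an ergodic joining exists. Then every measure $\mu$ with marginals
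$m_1,m_2$ satisfies
\begin{equation}\label{mixing}
(e,d)\mu\to m\qquad\text{as }d\to\infty\text{ in }G_\nu .
\end{equation}
To see this, let $f_i\in C_c(X_i)$, and let $\bar f_1(x_2)$ be the conditional
expectation of $f_1(x_1)$ given $x_2$. Then
$\int f_1(x_1)f_2(dx_2)\,d\mu=\int\bar f_1(x_2)f_2(dx_2)\,dm_2$, which tends to
$\int f_1\,dm_1\int f_2\,dm_2$.

\begin{lem}\label{bounded}
Let $\mu\ne m$ be an ergodic joining and let $C\subset M$ be compact. The set of
$z\in Z$ such that $(\ell,z\ell)\mu=\mu$ for some $\ell\in C$ is bounded.
\end{lem}

\begin{proof}
Otherwise $\ell_n\mu=(e,z_n^{-1})\mu$ for sequences $\ell_n\to\ell$ and
$z_n\to\infty$. By \eqref{mixing} we get $\ell\mu=m$, so $\mu=m$.
\end{proof}

\section{Polynomial behaviour and the basic estimate}

\subsection{Conjugation by $U$}
For $d\in G$ and $j\ge0$ put
\[
\|d\|_j=\max_{u\in B_j}\|ud_\nu u^{-1}\| .
\]
This is non-decreasing in $j$. By (G1) it is bounded in $j$ only if $d$ commutes
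with $U$.

\begin{lem}\label{poly}
There is a constant $c>0$ such that for all $d\in G$ and $j\ge0$,
\[
\theta\{u\in B_j:\|ud_\nu u^{-1}\|\ge c\|d\|_{j+1}\}\ge0.9\,\theta(B_j).
\]
In particular $\|d\|_{j+1}\le c^{-1}\|d\|_j$.
\end{lem}

\begin{proof}
The maps $f(u)=(a^jua^{-j})d_\nu(a^jua^{-j})^{-1}$ all lie in one
finite-dimensional space of polynomial maps $U\to V$, and
$\max_{B_1}\|f\|=\|d\|_{j+1}$. If the lemma failed, rescaling would give maps
$f_n$ in this space with $\max_{B_1}\|f_n\|=1$ and with $\|f_n\|<1/n$ on a tenth
of $B$. A limit of the $f_n$ would be a non-zero polynomial map vanishing on a
set of positive measure, contrary to (G1).
\end{proof}

\begin{lem}\label{limits}
Suppose that $d_n\to e$ in $G$, that $j_n\to\infty$, and that
$\|d_n\|_{j_n}\le R$ for all $n$. Then
\begin{itemize}
\item[(i)] $a^{-j_n}d_na^{j_n}\to e$;
\item[(ii)] for any $u_n\in B_{j_n}$, a subsequence of $u_nd_nu_n^{-1}$
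converges to an element of $Z$.
\end{itemize}
\end{lem}

\begin{proof}
The conjugations do not change the components away from $\nu$, so we may assume
$d_n\in G_\nu$. Write $V^{\le0}=V^-\oplus V^0$.

(i) Let $\xi_n=a^{-j_n}(d_n-e)a^{j_n}$. Its component in $V^0\oplus V^+$ tends
to $0$, since $d_n\to e$. For $u\in B$ the matrices
$a^{j_n}(u\xi_nu^{-1})a^{-j_n}$ have norm at most $R+1$, so the $V^+$-component
of $u\xi_nu^{-1}$ tends to $0$. Suppose that $\|\xi_n\|$ is bounded below along
a subsequence. Divide $\xi_n$ by its largest entry and pass to a limit. This
gives $0\ne\xi\in V^-$ with $u\xi u^{-1}\in V^{\le0}$ for all $u\in B$.

Conjugation by $P^-$ preserves $V^{\le0}$, and $P^-B$ is Zariski dense. Hence
the span $W$ of all $G_\nu$-conjugates of $\xi$ lies in $V^{\le0}$. As $W$
contains $\xi$, the determinant of $a$ on $W$ has absolute value less than $1$.
This is impossible, because $G_\nu$ is generated by unipotent elements.

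(ii) The sequence $z_n=u_nd_nu_n^{-1}$ is bounded; let $z\in G_\nu$ be a limit
point. For $u\in U$ and large $n$ we have $uu_n\in B_{j_n+1}$, so
$\|uzu^{-1}\|\le R/c$. By (G1), $z$ commutes with $U$. Next,
$a^{-j_n}z_na^{j_n}$ is a conjugate of $a^{-j_n}d_na^{j_n}$ by an element of
$B$, so it tends to $e$ by (i). Therefore the $V^{\le0}$-component of $z_n-e$
tends to $0$, and $z\in G_\nu\cap(e+V^+)=U$.
\end{proof}

\subsection{The basic estimate}
The following pigeonhole argument provides the time change.

\begin{lem}\label{matching}
There are a compact set $Q\subset P^-$ and a ball
$B^-=\{v\in U^-:\|v-e\|\le r\}$, $r>0$, with the following property. If
$v\in B^-$, and $A,A'\subset B$ are compact sets of measure at least
$0.8\,\theta(B)$, then $uvu'^{-1}\in Q$ for some $u\in A$ and $u'\in A'$.
\end{lem}

\begin{proof}
Let $C$ be a compact neighbourhood of $e$ in $P^-$. For $v$ close to $e$ we have
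$|CB\cup CBv|<1.6\,|CB|$. By (G2), each of the subsets $CAv$ and $CA'$ has
measure at least $0.8\,|CB|$, so they meet. Take $Q=C^{-1}C$.
\end{proof}

Put $B^-_n=a^nB^-a^{-n}$. These sets decrease as $n$ grows.

\begin{prop}\label{basic}
Let $\mu\ne m$ be an ergodic joining and let $\vare>0$. There are a compact set
$\Omega\subset X$ with $\mu(\Omega)>1-\vare$, a neighbourhood $O$ of $e$ in $H$,
and a number $R$, such that for all $h\in O$ and $n\ge0$,
\[
h\Omega\cap\Omega\ne\emptyset\ \text{ and }\ h_{1,\nu}\in B^-_n
\quad\Longrightarrow\quad\|\delta(h)\|_n\le R .
\]
\end{prop}

\begin{proof}
Choose $\Omega$ so that \eqref{return} holds on it with a common $j_0$. Let $C$
be the projection of $Q$ to $M$. By Lemma~\ref{bounded} there is an $R>1$ such
that no $(\ell,z\ell)$ with $\ell\in C$, $z\in Z$ and $\|z\|\ge cR$ preserves
$\mu$.

Suppose that no $O$ works. Then there is a sequence of triples $(h,x,n)$, whose
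index we suppress, with $h\to e$, with $x,hx\in\Omega$ and
$h_{1,\nu}\in B_n^-$, and such that $d=\delta(h)$ satisfies $\|d\|_n>R$. Since
$d\to e$, we have $\|d\|_i\to1$ for each fixed $i$. So for all but finitely many
terms there is a $j<n$ with
\[
\|d\|_j\le R<\|d\|_{j+1},
\]
and $j\to\infty$. Once $j\ge j_0$, \eqref{return} and Lemma~\ref{poly} show that
\[
A=\{u\in B_j: uhx\in\Omega_0,\ \|ud_\nu u^{-1}\|\ge cR\}
\quad\text{and}\quad
A'=\{u'\in B_j: u'x\in\Omega_0\}
\]
have measure at least $0.8\,\theta(B_j)$. As $h_{1,\nu}\in B^-_j$,
Lemma~\ref{matching}, conjugated by $a^j$, gives $u\in A$ and $u'\in A'$ with
$uh_{1,\nu}u'^{-1}\in a^jQa^{-j}$.

The element $h'=uhu'^{-1}$ maps $u'x\in\Omega_0$ to $uhx\in\Omega_0$. Along a
subsequence, $h'_1$ tends to some $\ell\in C$, because $a$ contracts $U^-$ and
the components of $h'_1$ away from $\nu$ are those of $h_1$. By
Lemma~\ref{limits}(ii) we may also assume that $\delta(h')=udu^{-1}$ tends to
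some $z\in Z$, and $\|z\|\ge cR$. Thus $h'\to(\ell,z\ell)$. Since $\Omega_0$ is
compact, it meets $(\ell,z\ell)\Omega_0$. By Lemma~\ref{normalizer},
$(\ell,z\ell)$ preserves $\mu$, contrary to the choice of $R$.
\end{proof}

\subsection{Displacements with a prescribed first coordinate}

\begin{lem}\label{supply}
Let $\mu$ be a joining, $W$ a neighbourhood of $e$ in $G$, and $\vare>0$. The
following holds for all $g\in G$ close enough to $e$. If $E,E'\subset X$ are
compact and $\mu(E)+\mu(E')>1+\vare$, then $(g,w)E$ meets $E'$ for some
$w\in W$.
\end{lem}

\begin{proof}
Partition $X_2$ into countably many $\sigma$-compact sets $A_i$, so small that
$A_i\subset Wy$ for every $y\in A_i$. Let $\rho_i\in L^1(m_1)$ be the density of
the measure $\mu(\,\cdot\times A_i)$ on $X_1$, and let $E_i$ be the projection
of $E\cap(X_1\times A_i)$ to $X_1$. The set $(\{g\}\times W)E$ contains the
disjoint sets $gE_i\times A_i$, and
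\[
\sum_i\mu(gE_i\times A_i)=\sum_i\int_{E_i}\rho_i\circ g\;dm_1
\ \ge\ \mu(E)-\sum_i\|\rho_i\circ g-\rho_i\|_{L^1}.
\]
The last sum does not depend on $E$. It tends to $0$ as $g\to e$, because
translation is continuous in $L^1$ and $\sum_i\|\rho_i\|_{L^1}=1$. Once it is
less than $\vare$, the set $(\{g\}\times W)E$ must meet $E'$.
\end{proof}

\begin{cor}\label{displacement}
Let $\mu\ne m$ be an ergodic joining, let $v\in U^-$, and put $v_n=a^nva^{-n}$.
Let $E_n,E'_n\subset X$ be compact sets with $\inf_n(\mu(E_n)+\mu(E'_n))>1$.
Then for all large $n$ there are elements $h_n=(v_n,d_nv_n)\in H$ such that
\[
h_nE_n\cap E'_n\ne\emptyset,\qquad d_n\to e,\qquad\sup_n\|d_n\|_n<\infty .
\]
\end{cor}

\begin{proof}
Choose $\vare>0$ so that the infimum exceeds $1+3\vare$, and take $\Omega$ and
$R$ from Proposition~\ref{basic}. Since $v_n\to e$, we can apply
Lemma~\ref{supply} to $E_n\cap\Omega$ and $E'_n\cap\Omega$, with $g=v_n$ and
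with $W$ shrinking slowly to $\{e\}$. This gives $h_n=(v_n,d_nv_n)\to e$ such
that $h_n(E_n\cap\Omega)$ meets $E'_n\cap\Omega$. Fix $s$ with $v_s\in B^-$.
Then $v_n\in B^-_{n-s}$, so for large $n$ Proposition~\ref{basic} gives
$\|d_n\|_{n-s}\le R$. By Lemma~\ref{poly}, $\|d_n\|_n\le c^{-s}R$.
\end{proof}

\section{Classification of the joinings}\label{secjoining}

\begin{proof}[Proof of Theorem~\ref{joining}]
Let $\mu\ne m$ be an ergodic joining.

\step{1}{For some $w\in Z$ the measure $(e,w)\mu$ is invariant under $a$.}

Let $M_1$ be the set of $\ell\in M$ such that $(\ell,z\ell)\mu=\mu$ for some
$z\in Z$. It is a subgroup because $M$ normalizes $Z$, and it is closed by
Lemma~\ref{bounded}. We show that $M_1=M$.

Suppose that $uv=v'\ell u'$ with $u,u'\in U$, $v,v'\in U^-$ and $\ell\in M$.
Write $u_n,u'_n,v_n,v'_n$ for the conjugates of $u,u',v,v'$ by $a^n$. Apply
Corollary~\ref{displacement} to $E_n=(u'_n)^{-1}\Omega_0$ and
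$E'_n=u_n^{-1}\Omega_0$. The element $u_nh_n(u'_n)^{-1}$ then maps a point of
$\Omega_0$ into $\Omega_0$. Its first coordinate is $v'_n\ell$, which tends to
$\ell$, and its defect is $u_nd_nu_n^{-1}$. If $u\in B_s$, then
$u_n\in B_{n+s}$, and $\|d_n\|_{n+s}$ is bounded by Lemma~\ref{poly}. By
Lemma~\ref{limits}(ii), a subsequence of $u_nh_n(u'_n)^{-1}$ tends to
$(\ell,z\ell)$ with $z\in Z$. Lemma~\ref{normalizer} now gives $\ell\in M_1$.

Let $D$ be the closure of $U^-M_1U$ in $G_\nu$, and let $v\in U^-$. The set of
$u\in U$ with $uv\in P^-U$ is Zariski open and contains $e$, so it is dense. By
the last paragraph $Uv\subset D$. Since $U^-M_1$ is a group, it follows that
$Dv\subset D$. Also $DU=D$, so $D=G_\nu$ by (G3). But $U^-M_1U$ is closed in
$P^-U$ by (G2). Hence $M_1=M$.

In particular $(a,za)$ preserves $\mu$ for some $z\in Z$. The product
$w=\prod_{j\ge1}a^{-j}za^j$ converges in the abelian group $Z$, since its
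factors tend to $e$ exponentially fast. It satisfies $awa^{-1}=zw$, so
$(e,w)(a,za)(e,w)^{-1}=(a,a)$, as required.

The measure $(e,w)\mu$ is again an ergodic joining different from $m$. Until the
last paragraph of the proof we replace $\mu$ by it.

\step{2}{$\mu$ is invariant under $\Delta(G_\nu)$.}

Let $v\in U^-$, and let $E,E'$ be compact sets with $\mu(E)+\mu(E')>1$. By
Step~1, Corollary~\ref{displacement} applies to $a^nE$ and $a^nE'$. So
$a^{-n}h_na^n=(v,a^{-n}d_na^nv)$ maps a point of $E$ into $E'$. These elements
tend to $(v,v)$ by Lemma~\ref{limits}(i), and therefore $vE$ meets $E'$. Thus
every compact subset of $X\setminus vE$ has measure at most $1-\mu(E)$, which
means that $\mu(vE)\ge\mu(E)$. The same holds for $v^{-1}$, so $v$ preserves
$\mu$. Now use (G3).

\step{3}{$\mu$ is concentrated on one orbit of
$L=\{h\in H: h_{1,\nu}=h_{2,\nu}\}$.}

Take $\Omega$ and $O$ from Proposition~\ref{basic} with $\vare=0.1$. Let $C$ be
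a compact neighbourhood of $e$ in $G_\nu$, and put $C_x=\{g\in C:gx\in\Omega\}$.
By Step~2 and Fubini's theorem, $\Omega'=\{x:|C_x|\ge0.8\,|C|\}$ has positive
measure.

Suppose that $x,hx\in\Omega'$, and put $b=h_{1,\nu}$. If $h$ is close to $e$,
then $|C\cup Cb|<1.6\,|C|$, so $C_x\cap C_{hx}b$ has positive measure. For $g$
in this set, $h'=gb^{-1}hg^{-1}$ maps $gx\in\Omega$ to $gb^{-1}hx\in\Omega$. It
lies in $O$ if $h$ is close to $e$, and $h'_{1,\nu}=e$.
Proposition~\ref{basic} therefore applies for every $n$, and so
$\delta(h')_\nu=g(b^{-1}h_{2,\nu})g^{-1}$ commutes with $U$. By (G4),
$b^{-1}h_{2,\nu}$ lies in the finite centre of $G_\nu$, and hence it is trivial
if $h$ is close to $e$.

We have found a neighbourhood $O'$ of $e$ in $H$ such that
$O'x\cap\Omega'\subset Lx$ for all $x\in\Omega'$. Taking $x\in\Omega'$ in the
support of $\mu|_{\Omega'}$, we get $\mu(Lx)>0$. By ergodicity $\mu(Lx)=1$.

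\step{4}{Identification of $\mu$.}

Let $x=(g_1,g_2)\Gamma$ be any point with $\mu(Lx)=1$, and let $L_x$ be its
stabilizer in $L$. Let $J$ be the closure of $\{h_{1,\nu}:h\in L_x\}$. View
$\mu$ as a measure on $L/L_x$. Its image in $G_\nu/J$ is invariant by Step~2, so
$J$ is Zariski dense by (A1).

Let $\sigma$ be conjugation by $(g_2^{-1}g_1)_\nu$, regarded as a
$k$-isomorphism $\bbg_1\to\bbg_2$. Then
\[
(g_1,g_2)^{-1}L_x(g_1,g_2)
=\{(\gamma_1,\gamma_2)\in\Gamma:\gamma_{2,\nu}=\sigma(\gamma_{1,\nu})\}.
\]
A subgroup of finite index in this group lies in $\bbg_1(K)\times\bbg_2(K)$. Its
projection to $\bbg_1$ is still Zariski dense, because $\bbg_1$ is connected. By
(A2), $\sigma$ is defined over $K$. It therefore induces an algebraic
automorphism $\tau_0$ of $G$, and $\Lambda=\Gamma_1\cap\tau_0^{-1}(\Gamma_2)$
has finite index in $\Gamma_1$. By (A3), $G^0=\overline{G_\nu\Lambda}$ is open
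of finite index in $G$, and $G^0=G$ if no factor is profinite. The map
\[
G^0/\Lambda\to X,\qquad
g\Lambda\mapsto(g_1g\Gamma_1,\ g_2\tau_0(g)\Gamma_2),
\]
is injective, and it is proper because its first coordinate is. So its image
$Y\subset Lx$ is closed. The map carries the action of $s\in G_\nu$ to the
diagonal action of $g_1sg_1^{-1}$.

Every $G_\nu$-orbit in $G^0/\Lambda$ is dense, since
$G_\nu g\Lambda=gG_\nu\Lambda$. In particular $Y=\overline{G_\nu x}$. A
$G_\nu$-invariant probability measure on $G^0/\Lambda$ lifts to a Radon measure
on $G^0$ that is left $G_\nu$-invariant and right $\Lambda$-invariant. As
$G_\nu$ is a unimodular direct factor of $G^0$, the lift is also right
$G_\nu$-invariant, so it is a Haar measure.

Now take $x$ generic. Then $\mu(Y)=1$, and hence $\mu$ is the Haar measure on
$Y$. Any other point $x'\in Y$ satisfies $\mu(Lx')=1$ and
$\overline{G_\nu x'}=Y$, so the same description of $Y$ holds with $x'$ as base
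point. Finally, $Y$ is the orbit of $x$ under the graph, over $g_1G^0g_1^{-1}$,
of the automorphism $\tau(g)=g_2\tau_0(g_1^{-1}gg_1)g_2^{-1}$, and $\tau_\nu$ is
the identity.

Returning to the original measure replaces $g_2$ by $w^{-1}g_2$. This leaves
$\tau_0$ unchanged and turns $\tau_\nu$ into conjugation by $w^{-1}\in Z$. If
$\bbg_1=\bbg_2=\bbg$, then $\sigma$ is a $K$-automorphism of $\bbg$ that is
inner over $k$. It is then a $K$-point of the adjoint group, so it is an inner
automorphism of $\bbg$ at every place.
\end{proof}

The minimality of $\mathbb P$ was not used. Facts (G1)--(G3), and with them the
theorem, hold for every proper parabolic $K_\nu$-subgroup.

\section{Proof of Theorem~\ref{orbitclosure}}

Theorem~\ref{joining} provides one closed orbit inside the orbit closure, and we
then study how the given orbit accumulates on it. The second half follows the
topological method of Margulis \cite{MarOpp}; compare \cite{LO} for
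$\operatorname{SO}(d,1)$.

As no factor is compact, any place in $S$ can serve as $\nu$. By (A3) and the
Howe--Moore theorem, the corresponding group $U$ is ergodic on $G/\Lambda$
whenever $\Lambda$ is commensurable with $\Gamma_1$ or $\Gamma_2$. Let $x\in X$,
and suppose that $\mathcal C=\overline{\Delta(G)x}$ is not all of $X$.

For almost every $g\in G$, the two coordinates of $gx$ are generic for $m_1$ and
$m_2$ respectively. The averages over $u\in B_j$ of the point masses at $ugx$
then have marginals tending to $m_1$ and $m_2$. So they are tight, and any limit
is a joining supported in $\mathcal C$. Almost all of its ergodic components are
joinings, because the $m_i$ are ergodic. By Theorem~\ref{joining}, $\mathcal C$
contains a closed orbit $Y$ of some ${}^\tau\Delta(G)$, whose Haar measure $\mu$
has marginals $m_1,m_2$. Since $\mathcal C\ne X$, \eqref{mixing} shows that for
each $\omega\in S$ the set
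\[
D_\omega=\{d\in G_\omega:(e,d)Y\subset\mathcal C\}
\]
is bounded. For $g\in G_\omega$ we have $(g,g)Y=(e,g\tau(g)^{-1})Y$, so
$g\tau(g)^{-1}\in D_\omega$. By (G1), $\tau$ fixes two opposite horospherical
subgroups of $G_\omega$ pointwise. By (G3), $\tau$ is the identity. Thus $Y$ is
a closed $\Delta(G)$-orbit, and it remains to show that $x\in Y$.

Suppose not, and fix $y\in Y$. Points of $\Delta(G)x$ converge to $y$. After
moving them slightly by $\Delta(G)$, we obtain points $(e,d_n)y\in\mathcal C$
with $e\ne d_n\to e$. Pass to a subsequence and choose $\nu$ so that no
$d_{n,\nu}$ is central. The measure $\mu$ is an ergodic joining for this $\nu$
too. Replace $y$ and $d_n$ by $gy$ and $gd_ng^{-1}$, where $g\in G$ is chosen
outside a null set. Then $y$ satisfies \eqref{return}, and by (G4) no $d_n$
commutes with $U$.

Let $R>1$. For large $n$ there is a $j_n$ with
$\|d_n\|_{j_n}\le R<\|d_n\|_{j_n+1}$, and $j_n\to\infty$. By \eqref{return} and
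Lemma~\ref{poly} we can choose $u_n\in B_{j_n}$ with $u_ny\in\Omega_0$ and
$\|u_nd_{n,\nu}u_n^{-1}\|\ge cR$. By Lemma~\ref{limits}(ii), the points
$u_n(e,d_n)y$ accumulate at a point $(e,z)y'\in\mathcal C$ with $y'$ generic,
$z\in Z$ and $\|z\|\ge cR$. Since $z$ commutes with $U$, we get
$\mathcal C\supset(e,z)\overline{Uy'}\supset(e,z)Y$, that is, $z\in D_\nu$. As
$R$ was arbitrary, this contradicts the boundedness of $D_\nu$. \qed

\appendix
\section{The wording of the theorems when $|S|>1$}

These examples are not used in the proofs. They explain where our statements
differ from those in the arXiv version of \cite{EM}. In each of them
$S=\{\nu,\omega\}$.

\subsection{Inner automorphisms}
Let $K=\mathbb F_3(T)$ and $\bbg=\SL_2$, let $\nu$ and $\omega$ be the places
$T=1$ and $T=0$, and let $\Gamma_1=\Gamma_2=\SL_2(\OS)$. Let $\tau_0$ be
conjugation by $\operatorname{diag}(T,1)$. Since $T$ is a square in $K_\nu$, the
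component $\tau_{0,\nu}$ is conjugation by some $b\in G_\nu$. The Haar measure
on $(e,b^{-1})\,{}^{\tau_0}\Delta(G)\Gamma$ is an ergodic joining with
$\tau=(\mathrm{id},\tau_{0,\omega})$, and an algebraic $\tau$ is determined by
the orbit. Since $T$ is not a square in $K_\omega$, this $\tau$ is not
conjugation by an element of $G$. So away from $\nu$, the word ``inner'' must
refer to the algebraic group.

If the identifications of $\bbg_1$ and $\bbg_2$ with $\bbg$ are unrelated, even
this can fail. Take $\bbg=\SL_3$, let $\tau$ be the identity at $\nu$ and the
inverse transpose at $\omega$, and let $\Gamma_2=\tau(\Gamma_1)$.

\subsection{Compact factors}
Let $\bbg$ be the norm one group of the quaternion algebra over
$\mathbb F_q(T)$ ramified exactly at two places $\omega,\omega'$ of degree one,
and let $\nu$ be a third place. Reduction gives homomorphisms $\chi$ and $\chi'$
of $\bbg(K_\omega)$ and $\bbg(K_{\omega'})$ onto the cyclic group of order
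$q+1$. Let $\Gamma_1$ and $\Gamma_2$ be the kernels of $\chi'$ and $\chi\chi'$
in $\bbg(\OS)$. By strong approximation both project densely to $G_\omega$,
while the projection of $\Gamma_1\cap\Gamma_2$ has closure $\ker\chi$. So the
Haar measure on $\Delta(G)\Gamma$ splits into $q+1$ ergodic joinings, and the
last sentence of Theorem~\ref{joining} is needed.

For the same group take instead $\Gamma_1=\Gamma_2=\bbg(\OS)$, and let
$g\in G_\omega$ be non-central. The $\Delta(G)$-orbit of $(e,g)\Gamma$ lies in
the proper compact subset $(\{e\}\times G_\omega)\Delta(G)\Gamma$ of $X$. It is
not closed, because $g$ does not commensurate $\Gamma_1$. So compact factors
must be excluded in Theorem~\ref{orbitclosure}.

\end{document}
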